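\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\de}{\,\mathrm{d}}
\let\epsilon\varepsilon
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Wave maps on the line at critical regularity: global existence, scattering and the sharp Besov threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wave maps in one space dimension can leave the critical spaces $\dot H^{1/2}$ and $\dot B^{1/2}_{2,1}$ instantly, as was shown by Tao. This does not decide whether critical data still determine a solution in some larger space. For spherical targets we prove that the flow is continuous from $\dot B^{1/2}_{2,q}\times \dot B^{-1/2}_{2,q}$ into space-time distributions if and only if $q=1$. The positive statement holds for every compact target and for data of any size. We obtain global well-posedness, Lipschitz dependence uniformly in time, and scattering in a scale-invariant space of $U^2$-type that contains the Besov space. The negative statement holds for every target containing a closed totally geodesic surface of nonzero Euler characteristic, with no symmetry assumption on the metric. Both proofs analyze the crossing of waves with opposite velocities. The first rests on a cubic interaction estimate, the second on a balance law for the bending energy of characteristic curves.
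\end{abstract}

\section{Introduction}

Let $M\subset\R^D$ be a smooth compact submanifold without boundary, with second fundamental form $\II$. We study the wave maps equation on the real line,
\begin{align}
\partial_{tt}u-\partial_{xx}u=\II(u)(\partial_tu,\partial_tu)-\II(u)(\partial_xu,\partial_xu),\qquad u(t,x)\in M,\ t,x\in\R, \label{WM}
\end{align}
and write $u[t]=(u(t),\partial_tu(t))$. In the null coordinates $a=x+t$, $b=x-t$ the equation reads
\begin{align}
u_{ab}=\II(u)(u_a,u_b),\qquad\text{or equivalently}\qquad \nabla_au_b=\nabla_bu_a=0. \label{null}
\end{align}
It describes two families of waves with velocities $\mp1$, and each nonlinear term couples a wave of one family to a wave of the other. The equation appears in field theory as the nonlinear $\sigma$-model~\cite{Pohl}. For two-dimensional targets it is also the equation of Chebyshev nets~\cite{Hazz}.

We call data $u[0]=(u_0,u_1)$ \emph{classical} if they define a smooth map $\R\to TM$ and $u_0',u_1$ have compact support. Such data have a unique global smooth solution~\cite{Gu}. Our concern is the topology in which this solution depends continuously on the data, since this decides which rough data determine a solution by approximation. Equation~\eqref{WM} is invariant under $u(t,x)\mapsto u(\lambda t,\lambda x)$, and a norm is \emph{critical} if it shares this invariance. The standard examples are the norms of $\dot B^{1/p}_{p,q}\times\dot B^{1/p-1}_{p,q}$, which for $p=q=2$ give $\dot H^{1/2}\times \dot H^{-1/2}$. We say that classical data \emph{converge in $\B_{p,q}$} if
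\begin{align*}
|u_0^n(-\infty)-u_0(-\infty)|+\|\partial_x(u_0^n-u_0)\|_{\dot B^{1/p-1}_{p,q}}+\|u_1^n-u_1\|_{\dot B^{1/p-1}_{p,q}}\to0 .
\end{align*}

In space dimension $d\geq2$ there is a critical theory for small data. Tataru proved well-posedness in $\dot B^{d/2}_{2,1}$~\cite{Tat98,Tat01}, Tao proved global regularity in $\dot H^{d/2}$ for spheres~\cite{Tao01}, and Tataru showed that the flow extends continuously to this Sobolev space~\cite{Tat05}. For $d=1$ and $M=S^m$, $m\geq2$, Tao~\cite{Tao00} found arbitrarily small data in $\dot B^{1/2}_{2,1}$ whose solution does not remain in $\dot H^{1/2}$ for any positive time. So neither space is invariant under the flow. The question remains whether convergence of the data in one of these spaces forces convergence of the solutions in any weaker sense. We show that it does for $\dot B^{1/2}_{2,1}$, even for large data, and that it does not for $\dot H^{1/2}$ or for any $\dot B^{1/2}_{2,q}$ with $q>1$.

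The positive result requires a larger critical space. For an interval $I$ and vector-valued functions $\varphi$ on $I$ and $g\in L^1(I)$ we set
\begin{align*}
\|\varphi\|_{V(I)}&:=\sup_I|\varphi|+\sup_{x_0<\dots<x_k}\Big(\sum_{j=1}^k|\varphi(x_j)-\varphi(x_{j-1})|^2\Big)^{1/2},\\
\|g\|_{Y(I)}&:=\sup\Big\{\int_I\varphi\cdot g\de x:\|\varphi\|_{V(I)}\leq1\Big\}.
\end{align*}
Let $\Y$ be the completion of $L^1(\R,\R^D)$ in the norm of $Y(\R)$. This is the norm of derivatives of $U^2$-functions~\cite{KT}, written in its dual form~\cite{HHK}. Let $\X$ be the Banach space of pairs $(f,g)$ with $f$ bounded and continuous and $f',g\in\Y$, normed by
\begin{align*}
\|(f,g)\|_\X:=\|f\|_\infty+\|f'\|_\Y+\|g\|_\Y .
\end{align*}
Our phase space $\X_M$ consists of the pairs $(f,g)\in\X$ with $f(\R)\subset M$ and $\Pi(f)g=g$, where $\Pi(z)$ is the orthogonal projection onto $T_zM$. We check in~\S\ref{sec:spaces} that this product is defined, that classical data are dense in $\X_M$, and that
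\begin{align}
L^1+\dot B^{1/p-1}_{p,1}\hookrightarrow\Y\hookrightarrow\mathcal D'(\R),\qquad 1\leq p\leq2. \label{embed}
\end{align}

\begin{theorem}\label{thm1}
There is $\epsilon_0>0$, depending only on $M$, such that the following holds. The map $u[0]\mapsto u[\cdot]$ extends uniquely from classical data to a continuous map $\X_M\to C_b(\R,\X_M)$. The extension defines a one-parameter group and is Lipschitz continuous on every open ball of radius $\epsilon_0$. Moreover, every solution scatters: there are solutions $v_\pm$ of the linear wave equation with data in $\X$ such that
\begin{align*}
\lim_{t\to\pm\infty}\|u[t]-v_\pm[t]\|_\X=0 .
\end{align*}
\end{theorem}

The second result shows that the summability index $q=1$ in~\eqref{embed} cannot be raised, however weak a topology is used for the solutions.

\begin{theorem}\label{thm2}
\leavevmode
\begin{enumerate}[label=\upshape(\roman*)]
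\item Suppose that there is a totally geodesic immersion $\Sigma\to M$ of a closed connected surface with Euler characteristic $\chi(\Sigma)\neq0$. Then there are classical data with $u^n[0]\to u[0]$ in $\B_{p,q}$, for all $p\in[1,\infty]$ and $q\in(1,\infty]$, such that $u^n$ converges almost everywhere to a map that differs from $u$ on a nonempty open subset of $(0,1)\times\R$. The datum $u[0]$ can be taken arbitrarily close to a constant, in these spaces and in $C^\infty$.
\item Let $M=S^m$ with $m\geq2$, and let $z,z'\in S^m$ be arbitrary. Then there are classical data with $u^n[0]\to(z,0)$ in the same spaces such that $u^n$ converges almost everywhere to $z'$ in the cone $t>|x|$ and to $z$ outside it.
\end{enumerate}
\end{theorem}

The hypothesis in~(i) holds for spheres and projective spaces of dimension at least two and for $SU(n)$ with $n \geq 2$. It also holds for \emph{every} metric on a closed surface other than the torus and the Klein bottle. Together with~\eqref{embed}, the two theorems locate the threshold.

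\begin{corollary}
Let $M$ be as in Theorem~\ref{thm2}{\upshape(i)}, and let $p\in[1,2]$ and $q\in[1,\infty]$. Convergence of classical data in $\B_{p,q}$ implies convergence of the solutions in $\mathcal D'((0,1)\times\R)$ if and only if $q=1$.
\end{corollary}

For Theorem~\ref{thm1} we cut the two families of waves into pieces of equal critical size and follow each piece through all of its crossings. For Theorem~\ref{thm2} we hide a tiny loop at the far end of a long excursion along a geodesic. The excursion is arbitrarily small in $\B_{p,q}$ when $q>1$, but it amplifies the effect of the loop on a crossing wave to order one.

\subsection{Relationship with interaction estimates and the sine-Gordon equation}

The bookkeeping in the first proof resembles Glimm's for conservation laws~\cite{Glimm}: a local estimate for one interaction is summed over all interactions. Keel and Tao~\cite{KeelTao} used localization in null coordinates to treat large data with integrable derivatives. There the size of a piece is its length, which is exactly conserved~\cite{Pohl}. In our space the size is not conserved, and we need a cubic bound on its change. The local estimates are versions of Young's inequality for Stieltjes integrals~\cite{Young}, in the endpoint form given by the duality between $U^2$ and $V^2$.

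The second proof uses the equation of Hazzidakis~\cite{Hazz} for the angle of a Chebyshev net. On the sphere this is Pohlmeyer's reduction to the sine-Gordon equation~\cite{Pohl}. The self-similar solution that drives our instability is known in the theory of laser amplifiers as the $\pi$-pulse~\cite{Lamb,Manakov}. We do not use complete integrability, which is why variable curvature is allowed. Geodesic solutions and the failure of the critical Sobolev embedding into $L^\infty$ were combined before by D'Ancona and Georgiev~\cite{DG}, who disproved \emph{uniform} continuity of the flow in higher dimensions.

\subsection{Comparison with earlier results in one dimension}

Keel and Tao~\cite{KeelTao} proved global well-posedness and scattering for $u_0',u_1\in L^1$. For spheres they also proved global well-posedness in $H^s\times H^{s-1}$ with $s>3/4$. Local well-posedness for $s>1/2$ is due to Machihara, Nakanishi and Tsugawa~\cite{MNT}. Bringmann, L\"uhrmann and Staffilani~\cite{BLS} proved local well-posedness in $C^r\times C^{r-1}$ with $r>1/2$, and almost sure local well-posedness for Brownian data. The space $\X_M$ contains the critical space of Keel and Tao and, after localization, all of these deterministic subcritical spaces. It does not contain Brownian data. We do not study persistence of subcritical regularity, and uniqueness in Theorem~\ref{thm1} means uniqueness as a limit of smooth solutions.

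The known negative results concern lack of smoothness of the flow, unbounded Picard iterates, and growth or loss of the norm~\cite{KeelTao,Tao00,MNT,BLS}. In Tao's example two packets of amplitude $\epsilon$ leave a plateau of height $O(\epsilon^5)$ between them, and the norm diverges logarithmically as the plateau widens. This effect is harmless in $\X$, so it is compatible with Theorem~\ref{thm1}. In Theorem~\ref{thm2}(ii) the plateau is an arbitrary point of the sphere, although the data tend to a constant. This contrasts with the half-wave maps equation on the circle, whose flow G\'erard and Lenzmann recently extended to $H^{1/2}$~\cite{GL}.

\subsection{Set-up}

The two mechanisms are described informally in~\S\ref{sec:ill}. In~\S\ref{sec:spaces} we prove the estimates in one and two variables that we need. Theorem~\ref{thm1} is proved in~\S\ref{sec:global} and Theorem~\ref{thm2} in~\S\ref{sec:disc}. Remaining questions are listed in~\S\ref{sec:outlook}.

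\section{Illustration of the main ideas}\label{sec:ill}

This section is heuristic and is not used in the proofs.

\subsection{Counting crossings}

Suppose that two short waves of size $h$ cross. In normal coordinates at the point where they meet, the Christoffel symbols vanish at the origin, so the nonlinearity is cubic. Each wave therefore leaves with size $h+O(h^3)$, if it is measured in normal coordinates at its new base point. After $N$ crossings the size is still comparable to $h$, provided $Nh^2$ is small.

The norm of $Y$ is square summable over disjoint intervals. Data of norm $\epsilon$ thus split into $O(\epsilon^2h^{-2})$ pieces of size $h$, which is exactly what the cubic estimate can tolerate. Large data are the sum of such a small part and a part of finite length $L$. The latter needs only $O(L/h)$ pieces and contributes $O(Lh)$ to $Nh^2$.

\subsection{Amplification along a geodesic}

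A path that runs along a curve and back can be spread evenly over $N$ dyadic scales around one point. Its norm in $\dot B^{1/p}_{p,q}$ is then $O(N^{1/q-1})$. Such an excursion has no net effect on a crossing wave, because the return undoes the way out. We insert a tiny loop at the turning point, whose holonomy rotates the crossing wave by a small angle $\delta$.

On the sphere, the angle during the return solves $\phi_{\alpha\beta}=\sin\phi$ with $\phi=\delta$ on $\beta=0$. Near this boundary the solution is a function of $\alpha\beta$ that behaves like a damped pendulum. It falls from $\delta$ to $\pi$ and releases an amount of energy that does not tend to zero with $\delta$. A balance law shows that this energy must be supplied by a deviation of order one away from the boundary.

\section{Function spaces and product estimates}\label{sec:spaces}

\subsection{Functions of one variable}

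Matrices carry the operator norm. The norm of $V(I)$ is submultiplicative, so
\begin{align}
\|\varphi g\|_{Y(I)}\leq\|\varphi\|_{V(I)}\|g\|_{Y(I)},\qquad \Big|\int_Ig\de x\Big|\leq\|g\|_{Y(I)}\leq\|g\|_{L^1(I)}. \label{prod}
\end{align}
In particular, multiplication by $\varphi\in V(\R)$ extends to $\Y$. For $I'\subset I$ a test function can be restricted to $I'$, or extended from $I'$ by constants, without increasing its norm. Hence $\|g\|_{Y(I)}$ and $\|g\|_{Y(I')}$ differ by at most $\|g\|_{L^1(I\setminus I')}$, and the norm is continuous in the endpoints. Also, $\|f'\|_{Y(I)}$ is invariant under affine reparametrization of $f$.

\begin{lemma}\label{lem:square}
If $I_j\subset I$ are finitely many intervals with disjoint interiors, then
\begin{align}
\sum_j\|g\|_{Y(I_j)}^2\leq9\|g\|^2_{Y(I)}. \label{square}
\end{align}
Moreover, the embeddings~\eqref{embed} hold, and classical data are dense in the closed set $\X_M\subset\X$.
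\end{lemma}

\begin{proof}
Let $\varphi$ equal $\varphi_j$ in the interior of $I_j$ and zero elsewhere. An increasing sequence of points enters and leaves each interval at most once. So the squared $2$-variation of $\varphi$ is at most the sum of those of the $\varphi_j$ plus $4\sum_j\sup|\varphi_j|^2$. This gives
\begin{align}
\|\varphi\|_{V(I)}\leq3\Big(\sum_j\|\varphi_j\|^2_{V(I_j)}\Big)^{1/2}, \label{glueV}
\end{align}
and~\eqref{square} follows by duality.

By~\eqref{glueV} and mollification, test functions $\varphi\in C_c^\infty$ give an equivalent norm on $Y(\R)$. A Cauchy sequence that tends to zero in $\mathcal D'$ therefore tends to zero in norm, so $\Y\hookrightarrow\mathcal D'$. Next,
\begin{align*}
\|\varphi(\cdot+s)-\varphi\|_2^2=\int_0^s\sum_{j\in\mathbb Z}|\varphi(x+(j+1)s)-\varphi(x+js)|^2\de x\leq s\|\varphi\|^2_{V(\R)},\qquad s>0.
\end{align*}
This is the known embedding $V\hookrightarrow\dot B^{1/2}_{2,\infty}$~\cite{Peetre}. By duality $\dot B^{-1/2}_{2,1}\hookrightarrow\Y$, and Bernstein's inequality covers $p<2$.

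By~\eqref{prod} and~\eqref{square}, the $2$-variation of $f$ is at most $3\|f'\|_{Y}$. Composition with smooth maps is continuous on $V$, so $\X_M$ is closed. Given $(f,g)\in\X_M$, choose $(f_n,g_n)\to(f,g)$ in $\X$ with $f_n',g_n\in C_c^\infty$. Let $\mathfrak p$ be the nearest point projection onto $M$. For large $n$ the data $(\mathfrak p(f_n),\Pi(\mathfrak p(f_n))g_n)$ are classical. They converge in $\X$ by the chain rule and~\eqref{prod}, and their limit is $(f,g)$.
\end{proof}

For a compact interval $I$ and $f\in W^{1,1}(I)$ we put $\|f\|_I:=\sup_I|f|+\|f'\|_{Y(I)}$. The preceding estimates give, with an absolute constant $C$ and any $x_0\in I$,
\begin{align}
\|f\|_{V(I)}\leq3\|f\|_I,\qquad\|fg\|_I\leq C\|f\|_I\|g\|_I,\qquad\Big\|\int_{x_0}^{\,\cdot}fg'\de x\Big\|_I\leq C\|f\|_I\|g'\|_{Y(I)}. \label{young}
\end{align}

\subsection{Functions on null rectangles}

For a smooth function $w$ on a compact rectangle $Q=I\times J$ we define
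\begin{align*}
\|w\|_Q:=\inf\Big\{\sum_n\|f_n\|_I\|g_n\|_J:w(a,b)=\sum_nf_n(a)g_n(b)\Big\}.
\end{align*}
The infimum is over expansions with $\sum_n\|f_n\|_{W^{1,1}}\|g_n\|_{W^{1,1}}<\infty$, so they may be differentiated and integrated term by term. Expanding a periodic extension of $w$ in a Fourier series shows that $\|w\|_Q\leq C_Q\|w\|_{C^k}$ for a fixed $k$. The norm dominates $\sup|w|$, $\|w(\cdot,b)\|_I$ and $\|w(a,\cdot)\|_J$. By~\eqref{young} it satisfies $\|w\tilde w\|_Q\leq C\|w\|_Q\|\tilde w\|_Q$.

\begin{lemma}\label{lem:rect}
The following estimates hold for smooth functions, with constants independent of $Q$.
\begin{enumerate}[label=\upshape(\roman*)]
\item If $(I_i)$ and $(J_j)$ are partitions of $I$ and $J$, then $\|w\|_Q\leq4\sum_{i,j}\|w\|_{I_i\times J_j}$.
\item Let $G$ be smooth on $\R^k$, and let $w,\tilde w$ be $\R^k$-valued with norms at most $R$. Then $\|G(w)\|_Q\leq C$ and $\|G(w)-G(\tilde w)\|_Q\leq C\|w-\tilde w\|_Q$. Here $C$ depends on $R$ and on finitely many derivatives of $G$ in the ball of radius $R+1$.
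\item Let $W_{ab}=w_1\,\partial_aw_2\,\partial_bw_3$. Suppose that $W$ vanishes on two adjacent sides of $Q$, or that $I=J$ and $W,W_a,W_b$ vanish on the diagonal. Then $\|W\|_Q\leq C\|w_1\|_Q\|w_2\|_Q\|w_3\|_Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $r_i$ be the nearest point retraction onto $I_i=[x_{i-1},x_i]$. Set $E_1f=f\circ r_1$ and $E_if=f\circ r_i-f(x_{i-1})$ for $i\geq2$. Then $f=\sum_iE_if$ and $\|E_if\|_I\leq2\|f\|_{I_i}$. Apply this decomposition in both variables.

(ii) We use the classical device of bounding exponentials polynomially. Fix $\xi\in\R^k$ and an expansion of $w$ with $\sum\|f_n\|_I\|g_n\|_J\leq R+1$. The quantity $\rho(I')=\sum_n\|f_n'\|_{Y(I')}\|g_n\|_J$ is continuous in the endpoints of $I'$. By~\eqref{square} and Minkowski's inequality, $\sum_i\rho(I_i)^2\leq9(R+1)^2$ for every partition. Hence $I$ splits into at most $C(1+|\xi|)^2$ intervals with $\rho(I_i)\leq(1+|\xi|)^{-1}$. Split $J$ in the same way. If $(a_*,b_*)$ is a corner of $I_i\times J_j$, then
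\begin{align*}
w-w(a_*,b_*)=\sum_n\big(f_n-f_n(a_*)\big)g_n+\sum_nf_n(a_*)\big(g_n-g_n(b_*)\big)
\end{align*}
has norm at most $C(1+|\xi|)^{-1}$ on this rectangle. The power series of the exponential gives $\|\mathrm e^{\mathrm i\xi\cdot w}\|_{I_i\times J_j}\leq C$, and (i) yields
\begin{align*}
\|\mathrm e^{\mathrm i\xi\cdot w}\|_Q\leq C(1+|\xi|)^4 .
\end{align*}
Now cut $G$ off outside the ball of radius $R$ and expand it in a Fourier series. Both series used here converge in $C^\infty(Q)$, hence in our norm. This proves the first bound. For the second, write $G(w)-G(\tilde w)=H(w,\tilde w)(w-\tilde w)$ with $H$ smooth.

(iii) By trilinearity it suffices to treat $w_k=f_k(a)g_k(b)$. Let $(a_0,b_0)$ be the common corner of the two sides, or a point of the diagonal. Put
\begin{align*}
P(a)=\int_{a_0}^af_1f_3f_2',\qquad S(b)=\int_{b_0}^bg_1g_2g_3' .
\end{align*}
In the first case $W=P(a)S(b)$. In the second case $W=P(a)S(b)-\int_{a_0}^aP'S-\int_{a_0}^bPS'$. The bound follows from~\eqref{young}. The analogous bound in $W^{1,1}$ shows that the resulting expansion of $W$ is admissible.
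\end{proof}

\section{Global analysis: proof of Theorem~\ref{thm1}}\label{sec:global}

Constants in this section depend only on $M$ unless stated otherwise.

\subsection{Plan of proof}

We shall find $\epsilon_0>0$ with the following property. For every $U\in\X_M$ there is $C_U$ such that any two classical data within distance $\epsilon_0$ of $U$ satisfy
\begin{align}
\sup_{t\in\R}\|u[t]-\tilde u[t]\|_\X\leq C_U\|u[0]-\tilde u[0]\|_\X. \label{key}
\end{align}
The theorem is deduced from this in~\S\ref{sec:concl}. Until then all solutions are smooth.

Let $I=[-x_*,x_*]$ contain the supports of $u_0',u_1,\tilde u_0',\tilde u_1$. By~\eqref{null}, $|u_a|$ is independent of $b$ and $|u_b|$ is independent of $a$. So, with $r$ the retraction onto $I$,
\begin{align}
u(a,b)=u(r(a),r(b)), \label{retract}
\end{align}
and likewise for $\tilde u$. A partition $I_1,\dots,I_N$ of $I$, ordered from left to right, cuts $I\times I$ into cells $Q_{ij}=I_i\times I_j$. By time reversal it suffices to consider $i\geq j$.

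The \emph{incoming} sides of a cell are the two sides through its earliest corner, where $a$ is minimal and $b$ is maximal. The other two sides are \emph{outgoing}. For $i>j$ the incoming sides of $Q_{ij}$ are outgoing sides of $Q_{i-1,j}$ and $Q_{i,j+1}$. Let $\gamma\colon J\to M$ be the restriction of $u$ to a side, and let $z$ be its value at the earlier endpoint. The \emph{size} of the side is
\begin{align*}
\big\|(\exp_z^{-1}\gamma)'\big\|_{Y(J)} .
\end{align*}
We set it equal to $\infty$ if $\gamma$ leaves the ball around $z$ whose radius is half the injectivity radius of $M$.

\subsection{A single crossing}

\begin{lemma}\label{lem:cell}
There are $h_0>0$ and $C_0\geq1$ such that the following holds for $0<h\leq h_0$.
\begin{enumerate}[label=\upshape(\roman*)]
\item If both incoming sides of a cell $Q$ have size at most $h$, then both outgoing sides have size at most $h+C_0h^3$.
\item If $Q=J\times J$ and $\|u_0'\|_{Y(J)},\|u_1\|_{Y(J)}\leq h$, then both outgoing sides have size at most $C_0h$.
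\end{enumerate}
In both cases $\|u-z\|_Q\leq C_0h$ for some $z\in M$.
\end{lemma}

\begin{proof}
(i) Let $(a_0,b_0)$ be the earliest corner and $z=u(a_0,b_0)$. Suppose first that $u(Q)$ lies in a small fixed ball around $z$, and that $w=\exp_z^{-1}u$ has norm at most $1$. Then $w_{ab}=-\Gamma(w)(w_a,w_b)$. The Christoffel symbols $\Gamma$ are smooth, uniformly in $z$, and $\Gamma(0)=0$. Put $f(a)=w(a,b_0)$ and $g(b)=w(a_0,b)$. Parts (ii) and (iii) of Lemma~\ref{lem:rect} give
\begin{align}
\|w-f(a)-g(b)\|_Q\leq C\|w\|_Q^3. \label{cubic}
\end{align}
To remove the provisional assumption, consider the solutions
\begin{align*}
u^\lambda(a,b)=u\big(a_0+\lambda(a-a_0),\,b_0+\lambda(b-b_0)\big),\qquad\lambda\in[0,1].
\end{align*}
They depend continuously on $\lambda$ in $C^\infty(Q)$, and $u^0\equiv z$. Their incoming sides have size at most $3h$ by~\eqref{square}. As long as the assumption holds, \eqref{cubic} gives $\|w^\lambda\|_Q\leq Ch+C\|w^\lambda\|_Q^3$. For small $h_0$, continuity in $\lambda$ yields $\|w\|_Q\leq Ch$. So the right side of~\eqref{cubic} is at most $Ch^3$, and $\|u-z\|_Q\leq Ch$ by Lemma~\ref{lem:rect}(ii).

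Consider the outgoing side $b=b_1$. Put $y=g(b_1)$ and $\xi(a)=w(a,b_1)-y$. Then
\begin{align*}
|y|+\|\xi\|_V\leq Ch,\qquad\|\xi'\|_Y\leq h+Ch^3 .
\end{align*}
The earlier endpoint of this side is mapped to $z'=\exp_zy$. In normal coordinates at $z'$ the side is $T_y(\xi(a))$, where
\begin{align*}
T_y(\xi):=\exp_{z'}^{-1}\exp_z(y+\xi)\in\R^D .
\end{align*}
The map $T_y(\xi)$ is smooth in $(y,\xi)$ and $T_0$ is linear, so $|D_\xi^2T_y|\leq C|y|$. Moreover, $D_\xi T_y(0)$ is the differential of $\exp_z$ at $y$. Its norm is at most $1+C|y|^2$, because the metric in normal coordinates is Euclidean up to second order. Hence $\|D_\xi T_y(\xi(\cdot))\|_V\leq1+Ch^2$. By~\eqref{prod}, the size of the side is at most $(1+Ch^2)(h+Ch^3)$. The other outgoing side is treated symmetrically.

(ii) Let $a_0=b_0$ be the left endpoint of $J$ and $z=u_0(a_0)$. By the chain rule and~\eqref{prod}, the data $(w_0,w_1)$ of $w=\exp_z^{-1}u$ satisfy $\|w_0\|_J+\|w_1\|_{Y(J)}\leq Ch$. The estimate~\eqref{cubic} holds with $f(a)+g(b)$ replaced by
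\begin{align*}
\frac12\big(w_0(a)+w_0(b)\big)+\frac12\int_b^aw_1\de x .
\end{align*}
The same continuity argument gives $\|u-z\|_Q\leq Ch$. The bound on the sizes follows from the chain rule and~\eqref{prod}.
\end{proof}

\subsection{Summing over all crossings}

Choose a classical datum $(\hat u_0,\hat u_1)$ within distance $\epsilon_0$ of $U$, and put $L=\|\hat u_0'\|_1+\|\hat u_1\|_1$. The function $G=(u_0',u_1,\tilde u_0',\tilde u_1)$ splits as $G=G_1+G_2$, where
\begin{align*}
G_1=(\hat u_0',\hat u_1,\hat u_0',\hat u_1),\qquad\|G_1\|_1\leq2L,\qquad\|G_2\|_{Y(\R)}\leq4\epsilon_0 .
\end{align*}
Given $h>0$, choose the partition from left to right so that $\|G\|_{Y(I_i)}=h$ for $i<N$ and $\|G\|_{Y(I_N)}\leq h$. For each $i<N$ we have $\|G_1\|_{L^1(I_i)}\geq h/2$ or $\|G_2\|_{Y(I_i)}\geq h/2$. By~\eqref{square} the construction terminates, and
\begin{align}
Nh^2\leq h^2+4Lh+576\,\epsilon_0^2. \label{count}
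\end{align}
We fix $\epsilon_0$ in terms of $M$, and then $h$ in terms of $M$ and $L$, so that $2C_0h\leq h_0$ and the right side of~\eqref{count} is at most $(8C_0^3)^{-1}$.

We claim that the outgoing sides of $Q_{ij}$, for $i-j=k\geq0$, have size at most
\begin{align*}
s_k:=C_0h+kC_0(2C_0h)^3 .
\end{align*}
Our choices ensure $s_k\leq2C_0h$ for $k\leq N$. The case $k=0$ is Lemma~\ref{lem:cell}(ii), and the induction step is Lemma~\ref{lem:cell}(i). The same argument applies to $\tilde u$. Consequently, on every cell,
\begin{align}
\|u-z_{ij}\|_{Q_{ij}}+\|\tilde u-\tilde z_{ij}\|_{Q_{ij}}\leq Ch \label{small}
\end{align}
for some $z_{ij},\tilde z_{ij}\in M$. By~\eqref{count}, the number $N$ is bounded in terms of $M$ and $L$ alone.

\subsection{Estimates on differences}

Extend $\II$ smoothly to $\R^D$. The difference $v=u-\tilde u$ satisfies
\begin{align*}
v_{ab}=\big(\II(u)-\II(\tilde u)\big)(u_a,u_b)+\II(\tilde u)(v_a,u_b)+\II(\tilde u)(\tilde u_a,v_b).
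\end{align*}
Every term contains a derivative of $u$ or $\tilde u$, from which we may subtract the constants in~\eqref{small}. By Lemma~\ref{lem:rect}, on each cell $Q$ the function $v$ differs by at most $Ch\|v\|_Q$ from the linear wave with the same data. Here the data are Cauchy data on a diagonal cell, and the values on the incoming sides otherwise. We may assume that $h$ was chosen with $Ch\leq1/2$. Then
\begin{align*}
\|v\|_{Q_{ii}}\leq C\|v[0]\|_\X,\qquad\|v\|_{Q_{ij}}\leq C\big(\|v\|_{Q_{i-1,j}}+\|v\|_{Q_{i,j+1}}\big)\quad\text{for }i>j .
\end{align*}
Induction, time reversal and Lemma~\ref{lem:rect}(i) give $\|v\|_{I\times I}\leq C^N\|v[0]\|_\X$.

By~\eqref{retract}, an expansion of $v$ on $I\times I$ gives
\begin{align*}
v(t,x)=\sum_nf_n(r(x+t))\,g_n(r(x-t)),\qquad t,x\in\R .
\end{align*}
From~\eqref{prod} and~\eqref{young} we obtain $\|v[t]\|_\X\leq C\sum_n\|f_n\|_I\|g_n\|_I$, uniformly in $t$. This proves~\eqref{key}.

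\subsection{Conclusion}\label{sec:concl}

Classical solutions belong to $C_b(\R,\X_M)$, since their first derivatives are bounded and continuous in $t$ with values in $L^1$. By~\eqref{key} and Lemma~\ref{lem:square}, the solution map has a unique continuous extension, which obeys~\eqref{key} on each open ball of radius $\epsilon_0$. The group property passes to the limit.

Let $\mathcal L(t)$ be the linear wave group. It is uniformly bounded on $\X$ by d'Alembert's formula and~\eqref{young}. For classical data and $t>x_*$, every point satisfies $a\geq x_*$ or $b\leq-x_*$. So~\eqref{retract} gives
\begin{align*}
u(a,b)=u(a,-x_*)+u(x_*,b)-u(x_*,-x_*),
\end{align*}
and $\mathcal L(-t)u[t]$ is eventually constant. For general data in $\X_M$, this function of $t$ is a uniform limit of eventually constant functions. It therefore converges in $\X$ as $t\to\infty$. Negative times are treated in the same way. This completes the proof of Theorem~\ref{thm1}. \qed

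\section{Loss of continuity: proof of Theorem~\ref{thm2}}\label{sec:disc}

\subsection{Plan of proof}

A totally geodesic immersion maps wave maps to wave maps, so we construct solutions with values in $\Sigma$. Norms are computed after mapping to $M\subset\R^D$. Passing to a double cover, we assume that $\Sigma$ is oriented. Let $K$ be its Gauss curvature and $\sigma\in\{\pm1\}$ the sign of $\chi(\Sigma)$. In part (ii), $\Sigma$ is a great $2$-sphere through $z$ and $z'$.

Let $\gamma\colon[0,\ell]\to\Sigma$ be a smooth unit-speed curve, and let $\zeta$ be a smooth path starting at $\gamma(0)$. The characteristic initial value problem for~\eqref{null} with these two sides has a unique smooth solution $W(a,\beta)$ on the whole rectangle. As for the Cauchy problem, this follows from Picard iteration and the conservation of $|W_a|$ and $|W_\beta|$. We say that the side $\hat\gamma$ opposite to $\gamma$ is obtained by \emph{dragging $\gamma$ along $\zeta$}. It has unit speed, and $\hat\gamma'(0)$ is the parallel transport of $\gamma'(0)$ along $\zeta$. Equation~\eqref{null} is preserved when each variable is replaced by a smooth function of itself, so reparametrizing $\zeta$ does not change $\hat\gamma$.

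Suppose that $\zeta=\gamma(0)$ outside $(0,1/n)$. Let $\psi\colon\R\to[0,\ell]$ be smooth, zero on $[0,\infty)$ and constant near $-\infty$. Then $u=W(x+t,\psi(x-t))$ is a wave map with classical data satisfying
\begin{align}
u_0'=(\gamma\circ\psi)'+\zeta',\qquad u_1=-(\gamma\circ\psi)'+\zeta', \label{data}
\end{align}
and
\begin{align}
u(t,x)=\begin{cases}\gamma(\psi(x-t)),&x+t\leq0,\\ \hat\gamma(\psi(x-t)),&x+t\geq1/n.\end{cases} \label{sol}
\end{align}
We have to make $\zeta'$ small while $\hat\gamma$ stays away from $\gamma$. By Bernstein's inequality it suffices to prove smallness in $\dot B^0_{1,q}$.

\subsection{Excursions of small norm}

\begin{lemma}\label{lem:spike}
Let $\omega\colon[0,1]\to\Sigma$ be a smooth path, and let $\lambda\colon\R\to\Sigma$ be a smooth loop equal to $\omega(1)$ outside $[-1,1]$. Consider the path that follows $\omega$, then $\lambda$, and then $\omega$ backwards. For every $n$ it has a smooth parametrization $\zeta$, constant outside $(0,1/n)$, with
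\begin{align*}
\|\zeta'\|_{\dot B^0_{1,q}}\leq\frac1n+C\|\lambda'\|_{C^1}\qquad\text{for all }q\geq1+\frac1n .
\end{align*}
The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Let $P_i$ be the Littlewood--Paley projections. If $m$ is supported in $[-2,2]$ and has mean zero, then
\begin{align}
\big\|P_i\big[2^jm(2^j\cdot)\big]\big\|_1\leq C2^{-|i-j|}\|m\|_{C^1}. \label{atom}
\end{align}
Take a smooth nondecreasing function $\rho$ with $\rho=0$ on $(-\infty,1]$ and $\rho=1$ on $[2,\infty)$. Put $F=\omega\circ\rho$ and
\begin{align*}
\zeta(x)=F\big(-N^{-1}\log_2|x|\big)+\lambda(2^{2N+1}x)-\omega(1).
\end{align*}
At every $x$ one of the first two terms equals $\omega(1)$, so $\zeta$ parametrizes the required path. It is constant for $|x|\geq2^{-N}$. By~\eqref{atom}, the second term contributes at most $C\|\lambda'\|_{C^1}$.

The derivative of the first term is odd. An even dyadic partition of unity writes it as $N^{-1}\sum_{j=N}^{2N}2^jm_j(2^jx)$. The functions $m_j$ are odd, supported in $[-2,2]$, and bounded in $C^1$ independently of $j$ and $N$. By~\eqref{atom} this term contributes at most $C_FN^{1/q-1}$. Choose $N$ large and translate.
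\end{proof}

\subsection{The angle equation}

By the Gauss--Bonnet theorem, $\sigma K$ has positive mean. Birkhoff's ergodic theorem for the geodesic flow provides a unit-speed geodesic $c\colon\R\to\Sigma$ with
\begin{align}
\lim_{A\to\infty}\frac1A\int_0^A\sigma K(c(s))\de s=k>0. \label{mean}
\end{align}
After a shift we may assume $K(c(0))\neq0$. On the unit sphere every geodesic has these properties, with $k=1$.

Let $W(\alpha,\beta)$ be a solution on $[0,A]\times[0,\ell]$ with $W(\alpha,0)=c(\alpha)$ and $|W_\beta|=1$. Let $\mathcal J$ be the rotation by $\pi/2$, and write $W_\beta=\cos\theta\,W_\alpha+\sin\theta\,\mathcal JW_\alpha$ with $\theta$ smooth. By~\eqref{null} we have $\nabla_\beta W_\beta=\theta_\beta\mathcal JW_\beta$, and hence
\begin{align}
\theta_{\alpha\beta}\,\mathcal JW_\beta=\nabla_\alpha\nabla_\beta W_\beta=R(W_\alpha,W_\beta)W_\beta=-K(W)\sin\theta\,\mathcal JW_\beta , \label{curv}
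\end{align}
where $R$ is the curvature tensor. Put $\phi=\theta-\pi$ if $\sigma=1$, and $\phi=\theta$ if $\sigma=-1$. Then $\cos\phi=-\sigma\langle W_\alpha,W_\beta\rangle$ and
\begin{align}
\phi_{\alpha\beta}=\kappa\sin\phi,\qquad\kappa:=\sigma K(W),\qquad|\kappa|+|\kappa_\beta|\leq C_1, \label{angle}
\end{align}
with $C_1$ depending only on $\Sigma$. Both $W_\alpha$ and $W_\beta$ are parallel along $c$, so $\phi(\alpha,0)=\delta$ is constant. The explicit solution $W=c(\alpha-\sigma\beta)$ corresponds to $\phi\equiv0$.

We introduce the bending energy
\begin{align*}
E(\alpha,\beta):=\frac12\int_0^\beta\phi_\beta(\alpha,s)^2\de s=\frac12\int_0^\beta|\nabla_\beta W_\beta(\alpha,s)|^2\de s .
\end{align*}
Multiplying~\eqref{angle} by $\phi_\beta$ and integrating by parts gives the balance law
\begin{align}
\partial_\alpha E(\alpha,\beta)=\Big[\kappa\,(1-\cos\phi)\Big]_0^\beta-\int_0^\beta\kappa_\beta\,(1-\cos\phi)\de s. \label{balance}
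\end{align}

\subsection{Energy production in the boundary layer}

\begin{lemma}\label{lem:layer}
Fix $\delta\in(0,\pi)$. Consider solutions as above along a sequence $A\to\infty$, with $\phi(\cdot,0)=\delta$ and with $E(0,\ell)$ bounded independently of $A$. Then
\begin{align*}
\liminf_{A\to\infty}\frac{E(A,\beta)}A\geq k\,(1+\cos\delta)\qquad\text{for every }\beta\in(0,\ell].
\end{align*}
\end{lemma}

\begin{proof}
The equation $\Psi(s,r)=\delta+\int_0^s\int_0^r\sin\Psi$ has a unique continuous solution for $s,r\geq0$, and this solution is smooth. By uniqueness it is invariant under $(s,r)\mapsto(\mu s,r/\mu)$. So $\Psi(s,r)=\Phi(sr)$, where
\begin{align*}
(s\Phi')'=\sin\Phi,\qquad\Phi(0)=\delta .
\end{align*}
We first show that
\begin{align}
\frac12\int_0^\infty\Phi'(s)^2\de s=1+\cos\delta. \label{pulse}
\end{align}
The function $H=\frac12s\Phi'^2+\cos\Phi$ satisfies $H'=-\frac12\Phi'^2$, so $-1\leq H\leq\cos\delta$. It follows that $\Phi\in[\delta,2\pi-\delta]$, that $s\Phi'^2\leq4$, and that $\Phi'\in L^2(0,\infty)$. The last fact implies that the mean of $s\Phi'^2$ over $[0,T]$ tends to zero as $T\to\infty$. Now integrate
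\begin{align*}
\big(s\Phi'(\Phi-\pi)\big)'=s\Phi'^2-(\pi-\Phi)\sin\Phi
\end{align*}
over $[0,T]$. The boundary term is $O(\sqrt T)$, so the mean of $(\pi-\Phi)\sin\Phi$ also tends to zero. On $[\delta,2\pi-\delta]$ this expression is at least a positive multiple of $1+\cos\Phi$. Hence the mean of $H$ tends to $-1$. Since $H$ is monotone, $H\to-1$, which is~\eqref{pulse}.

Fix $r_0>0$, and put $\phi^A(s,r)=\phi(As,r/A)$ on $[0,1]\times[0,r_0]$. With $\kappa^A(s,r)=\kappa(As,r/A)$ we have
\begin{align*}
\phi^A(s,r)=\phi^A(0,r)+\int_0^s\int_0^r\kappa^A\sin\phi^A .
\end{align*}
Since $\|\partial_r\phi^A(0,\cdot)\|_2^2\leq2E(0,\ell)/A$, the first term tends to $\delta$ in $H^1(0,r_0)$. In particular, the functions $\phi^A$ are bounded and equicontinuous. Moreover, $\kappa^A(s,r)=\sigma K(c(As))+O(r_0/A)$, and by~\eqref{mean} the function $s\mapsto\sigma K(c(As))$ converges weak-$*$ to $k$. Every uniform limit point of $\phi^A$ therefore equals $\Phi(ksr)$. Differentiating in $r$, we obtain
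\begin{align*}
\partial_r\phi^A(1,r)\to k\int_0^1\sin\Phi(ksr)\de s=k\Phi'(kr)\qquad\text{in }L^2(0,r_0).
\end{align*}
For $A\geq r_0/\beta$ this yields
\begin{align*}
\frac{E(A,\beta)}A\geq\frac12\int_0^{r_0}\partial_r\phi^A(1,r)^2\de r\to\frac k2\int_0^{kr_0}\Phi'(s)^2\de s .
\end{align*}
Let $r_0\to\infty$ and use~\eqref{pulse}.
\end{proof}

We now fix smooth loops $\lambda_n$ based at $c(0)$, constant outside $[-1,1]$, with $\|\lambda_n'\|_{C^1}\to0$ and with holonomy angles $\delta_n\in(0,\pi/2)$. Since $K(c(0))\neq0$, suitably oriented small circles through the origin of a normal chart have these properties.

\subsection{General surfaces: proof of part (i)}

Let $\ell\leq1$ be so small that closed balls of radius $2\ell$ in $\Sigma$ lie in normal charts and are mapped injectively to $M$. For $A>0$ put $\gamma_A(\beta)=c(A-\sigma\beta)$. We drag $\gamma_A$ along the following excursion: from $c(A)$ along $c$ to $c(0)$, around $\lambda_n$, and back along $c$ to $c(A)$.

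On the first leg the solution is $c(\alpha-\sigma\beta)$, so the curve arrives as $c(-\sigma\beta)$, whatever $A$ is. The loop turns it into a smooth unit-speed curve, also independent of $A$, whose initial direction is rotated by $\delta_n$. The last leg is thus described for all $A$ by a single solution $W$ on $[0,\infty)\times[0,\ell]$ with $\phi(\cdot,0)=\delta_n$. The final curve is $W(A,\cdot)$.

Put $d(\alpha)=\int_0^\ell(1-\cos\phi(\alpha,\beta))\de\beta$. Integrate~\eqref{balance} over $\alpha\in[0,A]$ and average over $\beta\in[\ell/2,\ell]$. By~\eqref{mean}, the contribution of the boundary $\beta=0$ is nonpositive for large $A$. Hence
\begin{align*}
E(A,\ell/2)\leq E(0,\ell)+\frac{3C_1}\ell\int_0^Ad(\alpha)\de\alpha .
\end{align*}
By Lemma~\ref{lem:layer} the left side is at least $kA$ for large $A$. So there is $A_n>0$ with
\begin{align}
d(A_n)\geq\frac{k\ell}{4C_1}. \label{dev}
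\end{align}
This lower bound does not depend on $n$.

Write $\gamma_n=\gamma_{A_n}$ and $\hat\gamma_n=W(A_n,\cdot)$. Along a subsequence, $\gamma_n$ converges smoothly to a geodesic arc $\gamma$, and $\hat\gamma_n$ converges uniformly to a Lipschitz curve $\hat\gamma$ with the same initial point. We claim that $\hat\gamma\neq\gamma$.

The field $e_n=-\sigma W_\alpha(A_n,\cdot)$ is the parallel transport of $\gamma_n'(0)$ along $\hat\gamma_n$, and
\begin{align*}
d(A_n)=\int_0^\ell\big(1-\langle e_n,\hat\gamma_n'\rangle\big)\de\beta .
\end{align*}
Suppose that $\hat\gamma=\gamma$. In a chart, $\hat\gamma_n'\rightharpoonup\gamma'$ weakly and the $e_n$ are uniformly Lipschitz. The equation of parallel transport is linear in $\hat\gamma_n'$, so every uniform limit point of $e_n$ is parallel along $\gamma$ with initial value $\gamma'(0)$. Thus $e_n\to\gamma'$ uniformly and $d(A_n)\to0$. This contradicts~\eqref{dev} and proves the claim. By the choice of $\ell$, the two curves also differ as maps into $M$.

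Let $\zeta_n$ be the parametrization of the excursion given by Lemma~\ref{lem:spike}. Let $\psi=\ell\psi_1$, where $\psi_1\in C_c^\infty((-1,0))$ is fixed and has range $[0,1]$. Let $u^n$ be the solution~\eqref{sol} built from $\gamma_n$, $\zeta_n$ and $\psi$, and let $u(t,x)=\gamma(\psi(x-t))$.

By~\eqref{data}, \eqref{atom} and Lemma~\ref{lem:spike}, we have $u^n[0]\to u[0]$ in $\B_{p,q}$ for every $p$ and every $q>1$. By~\eqref{sol}, $u^n$ converges pointwise to $u$ for $x+t\leq0$ and to $\hat\gamma(\psi(x-t))$ for $x+t>0$. The limit differs from $u$ whenever $x+t>0$ and $x-t$ lies in a certain nonempty open subset of $(-1,0)$. This region meets $(0,1)\times\R$. Finally, $u[0]$ differs from a constant by $O(\ell)$ in each of the stated norms, and $\ell$ may be arbitrarily small. \qed

\subsection{The sphere: proof of part (ii)}

Here $\kappa\equiv1$. Let $c$ be a great circle with $c(0)=z$ and $c(\ell_0)=z'$, where $\ell_0\in(0,2\pi]$. Let $\gamma\colon[0,\ell]\to\Sigma$ be \emph{any} smooth unit-speed curve with $\gamma(0)=z$ and $\gamma'(0)=-c'(0)$. Fix $n$, take $A\in2\pi\mathbb N$, and drag $\gamma$ along the same excursion as before. We claim that the final curve $\hat\gamma$ converges uniformly to $c|_{[0,\ell]}$ as $A\to\infty$.

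On the first leg $\alpha$ decreases from $A$ to $0$, and $\phi(\alpha,0)=0$. By~\eqref{balance} we have $\partial_\alpha E(\alpha,\ell)\geq0$. So the bending energy at the turning point is at most that of $\gamma$. Along the loop, the identity $\nabla_a\nabla_\beta W_\beta=R(W_a,W_\beta)W_\beta$ shows that $|\nabla_\beta W_\beta|$ changes by at most the length of $\lambda_n$. The last leg therefore starts with energy bounded independently of $A$, and Lemma~\ref{lem:layer} applies. On this leg~\eqref{balance} reads
\begin{align*}
E(A,\beta)-E(0,\beta)=\int_0^A\big(\cos\delta_n-\cos\phi(\alpha,\beta)\big)\de\alpha .
\end{align*}
Hence the mean of $\cos\phi(\cdot,\beta)$ over $[0,A]$ tends to $-1$ for every $\beta>0$. Moreover,
\begin{align*}
\partial_\alpha\int_0^\ell\cos\phi\de\beta=-\int_0^\ell\phi_\alpha\phi_{\alpha\beta}\de\beta=-\frac12\phi_\alpha(\alpha,\ell)^2\leq0 .
\end{align*}
So the value of $\int_0^\ell\cos\phi\de\beta$ at $\alpha=A$ is at most its mean, and it tends to $-\ell$. This means that $\hat\gamma'-e\to0$ in $L^2$, where $e=W_\alpha(A,\cdot)$ solves $e'=-(e\cdot\hat\gamma')\hat\gamma$ with $e(0)=c'(0)$. Gronwall's inequality proves the claim.

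We apply the claim to curves that are themselves excursions. Fix a smooth regular plane curve $\tau\colon[0,1]\to\R^2$ with $\tau(s)=(s,0)$ near $s=0$ and $\tau(s)=(1-s,0)$ near $s=1$. Take a normal chart at $c(-\ell_0/2)$ whose first axis points along $-c'$. Let $\gamma_n$ run from $z$ along $\beta\mapsto c(-\beta)$ to this point, follow $\tau/n$ in the chart, and return along $c$ to $z$. For large $n$ this is a smooth regular curve, which we parametrize by arclength. Its length $\ell_n$ tends to $\ell_0$.

By Lemma~\ref{lem:spike} and a reflection, there are smooth $\psi_n\colon\R\to[0,\ell_n]$, with $\psi_n=0$ on $[0,\infty)$ and $\psi_n=\ell_n$ on $(-\infty,-1/n]$, such that $(\gamma_n\circ\psi_n)'\to0$ in $\dot B^0_{1,q}$ for all $q>1$. By the claim we can choose $A_n$ so large that $|\hat\gamma_n(\ell_n)-c(\ell_n)|\leq1/n$. Parametrize the corresponding excursion by $\zeta_n$ as in Lemma~\ref{lem:spike}.

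The data~\eqref{data} then converge to $(z,0)$ in $\B_{p,q}$ for every $p$ and every $q>1$. Fix a point with $|x|\neq|t|$ and let $n$ be large. By~\eqref{sol}, the solution there equals $\hat\gamma_n(\ell_n)$ if $t>|x|$, and $z$ otherwise. Since $\hat\gamma_n(\ell_n)\to z'$, the proof is complete. \qed

\section{Future outlook}\label{sec:outlook}

Theorem~\ref{thm1} holds for all compact targets, while Theorem~\ref{thm2} needs a totally geodesic surface. The Euler characteristic enters only through~\eqref{mean}, so the proof also applies to any torus that carries a geodesic along which $K$ has nonzero mean. We expect continuity to fail for $q>1$ on every target that is not flat, but we have not proved this. In higher dimensions the production of bending energy is no longer a derivative up to lower order terms, and~\eqref{balance} needs a replacement.

The Lipschitz constant in~\eqref{key} depends on the profile of the datum through the length $L$, and not only on its norm. We do not know whether the flow is bounded on bounded subsets of $\X_M$ for a general target. Finally, it would be useful to characterize the solutions of Theorem~\ref{thm1} intrinsically, without reference to smooth approximations.

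\end{document}
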